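\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}
\newcommand{\HFred}{\mathit{HF}^+_{\mathrm{red}}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
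\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Floer homology and disconnected bindings]{Floer homology and twist coefficients for open books with disconnected binding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedden and Mark showed that Heegaard Floer homology bounds the fractional Dehn twist coefficient of an open book with connected binding. We prove a bound of this kind for open books of positive genus with any number $r$ of binding components, assuming nothing about the signs of the coefficients or their behavior under capping off. If every coefficient has absolute value at least $t$, then the Floer homology exceeds that of an L-space by at least a constant times $t^r$. This holds once $t$ exceeds a constant times the number of powers of Dehn twists needed to write the monodromy. For pseudo-Anosov monodromy, a constant times the volume of the binding complement is enough. The proof compares Floer homology with the cohomology of a line bundle on a toric variety.
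\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{intro}

Let $S$ be a compact, connected, oriented surface of genus $g\geq 1$ with boundary components $B_1,\dots,B_r$, and let $(S,\phi)$ be an open book for a closed 3-manifold $Y$. We write $D_\gamma$ for the right-handed Dehn twist about a curve $\gamma$, and $\tau_{B_i}(S,\phi)$ for the fractional Dehn twist coefficient of \cite{hkm1}. Three of its properties will be enough for us.

\begin{thm}[\cite{hkm1}, \cite{kr}, \cite{ik}]\label{fdtc}
For mapping classes $\phi,\psi\in\Mod(S)$ and integers $n,k$:
\begin{enumerate}
\item $\tau_{B_i}(S,D_{B_i}^n\phi^k)=n+k\,\tau_{B_i}(S,\phi)$;
\item $\tau_{B_i}(S,D_\gamma)=0$ unless $\gamma$ is parallel to $B_i$;
\item $|\tau_{B_i}(S,\phi\psi)-\tau_{B_i}(S,\phi)-\tau_{B_i}(S,\psi)|\leq 1$.
\end{enumerate}
\end{thm}

When $r=1$, a large twist coefficient forces large Floer homology. Honda, Kazez and Mati\'c \cite{hkm2} showed that a pseudo-Anosov open book with coefficient at least one supports a perturbation of a taut foliation. Hedden and Mark \cite{hm} bounded the coefficient linearly in terms of the reduced Floer homology of $Y$.

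For $r\geq2$ the contact class cannot play the same role. Baldwin and Etnyre \cite{be} found open books with arbitrarily large coefficients and vanishing contact class. The reason is that capping off one boundary component can change the other coefficients by any amount.

Several partial results are known. For $r=2$, Reinoso \cite{re} obtained a lower bound on $\dim\HFred(Y)$ when $\tau_{B_1}(S,\phi)$ is very negative and the coefficient that remains after capping off $B_1$ exceeds one. He raised the problem of treating more boundary components. Binns and Hubbard \cite{bh} gave a lower bound, for all $r$, on the link Floer homology of the binding. Kalelkar and Roberts \cite{kalrob} showed that adding enough boundary twists to a fixed monodromy produces taut foliations, where the number needed depends on the monodromy; see also \cite{mz}.

We treat all $r$ and all signs, at the cost of an error term. Define the \emph{twist length} $\ell(\phi)$ to be the least $\ell$ for which
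\begin{equation}\label{factor}
\phi=D_{\gamma_1}^{m_1}\cdots D_{\gamma_\ell}^{m_\ell}\cdot D_{B_1}^{n_1}\cdots D_{B_r}^{n_r}
\end{equation}
for some simple closed curves $\gamma_j$ and some integers $m_j,n_i$. Both the curves and the exponents are arbitrary. Twist length is subadditive and invariant under conjugation, and boundary twists do not change it.

\subsection{L-space case}
Throughout, coefficients are in $\ff=\zz/2\zz$.

\begin{thm}\label{lspace}
There is a constant $C$, depending only on $S$, such that if $(S,\phi)$ is an open book for an L-space, then
\[
\min_i|\tau_{B_i}(S,\phi)|\leq C\,(\ell(\phi)+1).
\]
\end{thm}

Twist length is bounded above by hyperbolic volume, which gives a geometric form of the theorem.

\begin{cor}\label{volume}
There is a constant $C'$, depending only on $S$, such that if $\phi$ is pseudo-Anosov and
\[
|\tau_{B_i}(S,\phi)|>C'\,\vol(Y\setminus\partial S)\quad\text{for all }i,
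\]
then $Y$ is not an L-space.
\end{cor}

\subsection{Non-L-space case}
Let $\delta(Y)$ be the smaller of the dimensions of the two $\zz/2$-graded parts of $\HFhat(Y)$. If $Y$ is a rational homology sphere, then
\[
\delta(Y)=\tfrac12\big(\dim\HFhat(Y)-|H_1(Y)|\big)\leq\dim\HFred(Y),
\]
and $\delta(Y)=0$ exactly when $Y$ is an L-space. If $b_1(Y)>0$, then $\delta(Y)=\frac12\dim\HFhat(Y)$.

For a proper subset $J$ of $[r]=\{1,\dots,r\}$, let $(S_J,\phi_J)$ be the open book obtained by capping off the components $B_j$ with $j\in J$. Our main theorem allows each coefficient to be measured after capping off any of the earlier components.

\begin{thm}\label{main}
There is a constant $C$, depending only on $S$, with the following property. Choose any subsets $J_i\subset\{1,\dots,i-1\}$, for $i=1,\dots,r$, and set
\[
t=\min_i|\tau_{B_i}(S_{J_i},\phi_{J_i})|.
\]
If $t\geq C(\ell(\phi)+1)$, then $\delta(Y)\geq t^r/C$.
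\end{thm}

Taking every $J_i$ empty gives a bound in terms of the original coefficients, and in particular Theorem \ref{lspace}. The exponent $r$ is optimal, and the genus must be positive (Example \ref{sharp}). Taking $J_i=\emptyset$ for $i<r$ and $J_r=[r-1]$ gives a constraint on capping off, of the type proved in \cite{re} for two components.

\begin{cor}\label{cap}
Set $A=C(\ell(\phi)+1)+(C\delta(Y))^{1/r}$. If $|\tau_{B_i}(S,\phi)|>A$ for all $i<r$, then the open book obtained by capping off $B_1,\dots,B_{r-1}$ has twist coefficient at most $A$ in absolute value.
\end{cor}

We do not know whether the term $\ell(\phi)$ is necessary, and our constants are not explicit. The bounds of \cite{hm} and \cite{re} have no such term, so they remain stronger in the cases that they cover.

\subsection{Floer homology of branched covers}
Let $\Sigma_n(Y,\partial S)$ be the cyclic branched cover with open book $(S,\phi^n)$.

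\begin{cor}\label{cyclic}
With $t$ as in Theorem \ref{main}, suppose that $t\geq C(\ell(\phi)+1)$. Then
\[
\delta(\Sigma_n(Y,\partial S))\geq (nt)^r/C\quad\text{for every }n\geq1.
\]
In particular, none of these covers is an L-space.
\end{cor}

\subsection{Ingredients for the proofs}\label{ingred}
Let $\widehat S$ be the closed surface obtained by capping off all of $\partial S$. An essential curve $\gamma\subset S$ is \emph{planar of type $I$} if it bounds a disk in $\widehat S$ containing exactly the caps indexed by $I\subset[r]$. Since $g\geq1$, the nonempty set $I$ is determined by $\gamma$. For example, $B_i$ is planar of type $\{i\}$. Given a factorization \eqref{factor}, let $k_I$ be the sum of the exponents of the factors, boundary twists included, whose curves are planar of type $I$.

These numbers define a line bundle on a toric variety. For nonempty $I\subset[r]$, let $e_I\in\zz^r$ be its indicator vector, and let $V_I=\prod_{i\in I}V_i$ be the corresponding character of the torus $\gm^r$ over $\ff$. Let $Z$ be the projective toric variety whose fan is cut out by the hyperplanes $e_I^\perp$. Each $V_I$ extends to a morphism $Z\to\pp^1$. Let $L_I$ be the pullback of $\cO(1)$, and let $x_I,y_I$ be the pullbacks of the two coordinates, so that $V_I=x_I/y_I$. Set
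\[
s=(x_{[r]}+y_{[r]})\prod_I x_Iy_I,
\]
and let $H$ be the divisor of $s$. Its complement $U\subset Z$ is the subset of $\gm^r$ on which $V_{[r]}\neq1$. For a line bundle $L$ on $Z$, define
\[
R_n(L)=\operatorname{rank}\Big(s^{2n}:H^*(Z,L(-nH))\to H^*(Z,L(nH))\Big).
\]

\begin{prop}\label{compare}
There are a constant $C_0$ and signs $\epsilon_I$, depending only on $S$, such that for every factorization \eqref{factor} there is an integer $n$ with $1\leq n\leq C_0(\ell+1)$ and
\[
\delta(Y)\geq R_n\Big(\bigotimes_I L_I^{\epsilon_Ik_I}\Big).
\]
\end{prop}

\begin{prop}\label{toric}
There is $\eta>0$, depending only on $r$, with the following property. If $(k_I)$ are integers, the vectors $e_I$ with $|k_I|\geq t$ span $\rr^r$, and $1\leq n\leq\eta t$, then
\[
R_n\Big(\bigotimes_IL_I^{k_I}\Big)\geq\eta\,t^r.
\]
\end{prop}

These are proved in Sections \ref{comparepf} and \ref{toricpf}. Together they give the main theorem.

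\begin{proof}[Proof of Theorem \ref{main}]
Fix a factorization \eqref{factor} with $\ell=\ell(\phi)$. An essential curve becomes parallel to $B_i$ in $S_{J_i}$ exactly when it is planar of some type $I$ with $I\setminus J_i=\{i\}$. By Theorem \ref{fdtc},
\[
\Big|\tau_{B_i}(S_{J_i},\phi_{J_i})-\sum_{I\setminus J_i=\{i\}}k_I\Big|\leq\ell+r.
\]
We may take $C$ large enough that $t\geq2(\ell+r)$. The sum has at most $2^{r-1}$ terms. Hence for each $i$ there is a set $I_i$ with largest element $i$ and $|k_{I_i}|\geq2^{-r}t$. The vectors $e_{I_1},\dots,e_{I_r}$ form a triangular basis of $\rr^r$.

If $C$ is large enough, then the integer $n$ of Proposition \ref{compare} is at most $\eta2^{-r}t$. Proposition \ref{toric}, applied to the integers $\epsilon_Ik_I$, gives $\delta(Y)\geq\eta(2^{-r}t)^r$.
\end{proof}

Several ideas in the proofs have precedents. The link between bordered modules and sheaves on $\pp^1$ comes from mirror symmetry for surfaces \cite{lp}. Placing a Dehn filling between two sutured groups follows Li and Ye \cite{ly}, and passing to limits of sutured groups follows \cite{evz}. Lemma \ref{fillings}(2) is a bordered form of the exact triangle of \cite{hm}. Maps that are inverse up to a bounded power of a variable appear in \cite{jmz}. The function $\chi$ in Section \ref{toricpf} is the winding number of a twisted polytope, as in \cite{kt}.

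\section{The proof of Proposition \ref{compare}}\label{comparepf}

We will associate to each mapping class $\phi$ a complex of sheaves $\cD(\phi)$ on $Z$. Multiplying $\phi$ by a power of a Dehn twist will be compared with tensoring $\cD(\phi)$ by a line bundle. The error in this comparison is independent of the curve and of the exponent.

\subsection{Approximate retracts}
All complexes are $\zz/2$-graded and all morphisms are homogeneous. Let $X$ be a quasi-projective variety over $\ff$, and let $\cA$ be a finite-dimensional dg algebra. We work in the derived category of quasi-coherent dg modules over $\cA\otimes\cO_X$. An object is \emph{perfect} if it is built from objects of the form $\cA\otimes(\text{line bundle})$ by finitely many shifts, cones and direct summands.

Let $s$ be a nonzero section of a line bundle on $X$, with divisor $H$ and complement $U$. Write $\cE\prec_n\cE'$ if there are morphisms
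\[
\cE(-nH)\to\cE'\to\cE(nH)
\]
whose composition is multiplication by $s^{2n}$. Multiplication by $s$ commutes with all morphisms, so $\cE\prec_n\cE'\prec_m\cE''$ implies $\cE\prec_{n+m}\cE''$. The relation $\prec_n$ is preserved by tensoring with a line bundle, and by derived tensor product over $\cA$ with a module or bimodule.

\begin{lem}\label{approx}
Let $\cE$ and $\cE'$ be perfect.
\begin{enumerate}
\item If $\cE|_U$ is a direct summand of $\cE'|_U$, up to shift, then $\cE\prec_n\cE'$ for some $n$.
\item If $\cE|_U=0$, then $s^n:\cE\to\cE(nH)$ is zero for some $n$.
\item If there is an exact triangle $\cE\to\cE'\to\cQ$ and $s^n$ is zero on $\cQ$, then $\cE\prec_n\cE'$ and $\cE'\prec_n\cE$.
\end{enumerate}
\end{lem}

\begin{proof}
For perfect $\cE$ we have
\[
\Hom(\cE|_U,\cE'|_U)=\varinjlim_n\Hom(\cE,\cE'(nH)),
\]
where the transition maps are multiplication by $s$. Indeed, it is enough to check this for $\cE=\cA\otimes(\text{line bundle})$, where it follows from a finite affine \v Cech cover. This gives (2).

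For (1), extend the inclusion and the projection to morphisms $\cE(-nH)\to\cE'\to\cE(nH)$. Their composition agrees with $s^{2n}$ on $U$, and so agrees with it on $X$ after $n$ is increased.

For (3), multiplication by $s^n$ kills both the map $\cE'\to\cQ$ and the connecting map. Hence $s^n$ on $\cE$ factors through $\cE\to\cE'$, and $s^n$ on $\cE'$ factors through $\cE(nH)\to\cE'(nH)$. Multiplying by a further $s^n$ gives the two relations.
\end{proof}

\subsection{Bordered Floer homology}
We use Zarev's bordered sutured theory \cite{z1}, which extends \cite{lot}. Let $N$ be a 3-manifold whose boundary is divided into a sutured part and a parametrized (bordered) part $F$. Then $N$ has a dg module over an algebra $\cA(F)$, well defined up to quasi-isomorphism. This module is perfect, since an admissible diagram represents it by a bounded type $D$ structure.

The algebra of a disjoint union is the tensor product of the algebras, and the module splits according to the number of occupied arcs on each component of $F$. Gluing along components of $F$ corresponds to derived tensor product. When no bordered boundary remains, the result is the sutured Floer complex. For $Y$ minus a ball, with one suture, this is $\widehat{\mathit{CF}}(Y)$. Intersection signs define $\zz/2$-gradings, up to an overall shift, that are compatible with gluing (compare \cite{hlw}). We suppress the distinction between left and right modules.

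We also need twisted coefficients. Let $K_1,\dots,K_m\subset N$ be oriented knots, or oriented arcs with ends on the sutured boundary. Weighting domains by their intersection numbers with the $K_j$ gives a module with coefficients in $\ff[V_1^{\pm1},\dots,V_m^{\pm1}]$. It depends only on $N$ and the induced homomorphism $H_2(N,F)\to\zz^m$. Invariance and gluing are proved as in the untwisted case; see the twisted theory in \cite{lot}. Two standard facts will be used.

\begin{itemize}
\item[(S)] Suppose that $N=N'\#(S^1\times S^2)$, with nonseparating sphere $\Sigma$. Then the twisted module of $N$ is the cone of $1+\prod_jV_j^{\Sigma\cdot K_j}$ acting on the twisted module of $N'$.
\item[(A)] Suppose that $\Sigma\subset N$ is a closed, connected, oriented surface of positive genus. Then the twisted module is acyclic in the relative spin$^c$ structures with $|\la c_1,\Sigma\ra|>-\chi(\Sigma)$.
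\end{itemize}

To see (S), take the connected sum of a diagram for $N'$, next to the sutures, with the genus one diagram for $S^1\times S^2$ that has two bigons. For (A), filter the module by the nilpotent augmentation ideal of $\cA(F)$. This reduces the claim to the sutured complexes obtained by replacing $F$ with the elementary dividing sets of \cite{z2}. For these it is the adjunction inequality \cite[Theorem 7.1]{os1}. Its proof constructs an admissible diagram with no generators in the given spin$^c$ structure, and is unaffected by the coefficients or by the sutured boundary.

\subsection{Solid tori and sheaves on $\pp^1$}
The torus algebra $\cT$ has idempotents $\iota_0,\iota_1$. It is generated by $\rho_1,\rho_3\in\iota_0\cT\iota_1$ and $\rho_2\in\iota_1\cT\iota_0$, subject to $\rho_2\rho_1=\rho_3\rho_2=0$. We grade it so that $\rho_1,\rho_3$ are even and $\rho_2$ is odd, and we write $\rho_{23}=\rho_2\rho_3$. Let $\cK\subset\cT$ be the Kronecker algebra, spanned by $\iota_0,\iota_1,\rho_1,\rho_3$.

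Cutting the arc diagram of the torus between its second and third points gives the arc diagram of an annulus, whose algebra is $\cK$. On a Heegaard diagram, this operation blocks the region labeled $\rho_2$, so it restricts the module from $\cT$ to $\cK$. On the manifold, it replaces the bordered punctured torus by an annulus, and adds a suture along the band that was removed. We denote the slope of the core of this annulus by $\lambda$.

To a dg module $M$ over $\cK$, or over $\cT$, associate the complex of sheaves
\[
\cS(M)=\operatorname{Cone}\Big(M\iota_0\otimes\cO(-1)\xrightarrow{\ \rho_1\otimes y+\rho_3\otimes x\ }M\iota_1\otimes\cO\Big)
\]
on $\pp^1$. A type $D$ structure $G$ over $\cK$ is also a complex of sheaves, by the rule
\[
\iota_0\mapsto\cO(-1),\qquad\iota_1\mapsto\cO,\qquad\rho_1\mapsto x,\qquad\rho_3\mapsto y.
\]
Beilinson's resolution of the diagonal \cite{bei} gives a natural equivalence
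\[
M\boxtimes G\simeq R\Gamma(\cS(M)\otimes G).
\]

Put $V=x/y$ and $\Lambda=\ff[V^{\pm1}]$. The restriction of $\cS(M)$ to $\gm=\operatorname{Spec}\Lambda$ is $M\boxtimes T_\infty$, where $T_\infty$ has two generators over $\Lambda$ and differential
\[
\partial a=(\rho_1+V\rho_3)\otimes b.
\]
Over $\cT$, this is the module of the solid torus with meridian $\lambda$, with coefficients twisted by its core. Over $\cK$, it is the module of a 2-handle attached along the annulus, with coefficients twisted by its cocore.

The slopes meeting $\lambda$ once form a family $\mu+k\lambda$, for $k\in\zz$. The type $D$ structures $T_k$ of the corresponding solid tori can be read off from straight lines in the torus \cite{hrw}. For $k\geq0$, the structure $T_k$ has generators $a_1,\dots,a_k$ in idempotent $\iota_0$ and $b_0,\dots,b_k$ in idempotent $\iota_1$, with
\begin{equation}\label{solid}
\partial a_j=\rho_3\otimes b_{j-1}+\rho_1\otimes b_j,\qquad\partial b_0=\rho_{23}\otimes b_k.
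\end{equation}
The structure $T_{-k-1}$ is the dual of $T_k$ under the anti-automorphism of $\cT$ that exchanges $\iota_0$ with $\iota_1$ and $\rho_1$ with $\rho_3$.

\begin{lem}\label{fillings}
Let $M$ be a dg module over $\cT$, and let $\cS=\cS(M)$.
\begin{enumerate}
\item For every $k\in\zz$, the map $xy:R\Gamma(\cS(k-1))\to R\Gamma(\cS(k+1))$ factors through $M\boxtimes T_k$.
\item For every $k\geq1$, there is an exact triangle
\[
M\boxtimes T_0\to M\boxtimes T_k\to\cS|_{\gm}\otimes^{\mathbf L}_\Lambda\Lambda/(V^k-1).
\]
\end{enumerate}
The maps are induced by morphisms of type $D$ structures. In particular, they commute with any other algebra acting on $M$.
\end{lem}

\begin{proof}
For $k\geq0$, let $G_k$ be obtained from \eqref{solid} by deleting the term $\rho_{23}$. This is the standard resolution of $\cO(k)$, in which $b_j$ corresponds to $x^{k-j}y^j$. Let $G_{-1}=\cO(-1)$ have a single generator $a$.

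Define $f:G_{k-1}\to T_k$ by raising every index by one, or by $f(a)=\rho_3\otimes b_0$ if $k=0$. Define $f':T_k\to G_{k+1}$ by sending each generator to the generator of the same name, except that
\[
f'(b_0)=b_0+\rho_2\otimes a_{k+1}.
\]
Both are chain maps. The only nontrivial check is $\partial f'(b_0)=\rho_{23}\otimes b_k=f'(\partial b_0)$; all other extra terms vanish because $\rho_2\rho_1=\rho_3\rho_2=0$. The composition $f'f$ is multiplication by $xy$. This proves (1) for $k\geq0$.

Duality corresponds to $G\mapsto G^\vee(-1)$, with $x$ and $y$ exchanged. It therefore turns the factorization for $k$ into the factorization for $-k-1$.

For (2), the structure $E_k=T_\infty\otimes_\Lambda\Lambda/(V^k-1)$ has generators $a_j,b_j$ indexed by $\zz/k$, with $\partial a_j=\rho_3\otimes b_{j-1}+\rho_1\otimes b_j$. Map the generator of $T_0$ to the element $b_0+b_k+\rho_2\otimes a_1$ of $T_k$. Map $T_k$ to $E_k$ by $b_0\mapsto b_k+\rho_2\otimes a_1$, sending the other generators to those of the same name. The same relations show that these are chain maps. They form a short exact sequence $0\to T_0\to T_k\to E_k\to0$.
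\end{proof}

\subsection{The complex associated to a mapping class}
Fix two points $p_i,q_i$ on each $B_i$, and an arc diagram for the resulting sutured surface. Let $N=S\times[0,1]$. Its bordered boundary consists of $S\times\{0,1\}$ together with the annuli $A_i=B_i\times[\frac13,\frac23]$. The sutures on the rest of the boundary are the vertical segments through the $p_i$ and $q_i$. Let $\cA$ be the algebra of $S\times\{0,1\}$.

Take the summand of the module of $N$ with one occupied arc in each annulus. Applying $\cS$ at every annulus gives a perfect complex of $\cA$-modules on $(\pp^1)^r$. We pull it back to $Z$ by the birational toric morphism
\[
\pi=(V_1,\dots,V_r):Z\to(\pp^1)^r.
\]
Over $\gm^r$, this complex is the twisted module of the manifold $\widehat N\cong\widehat S\times[0,1]$ obtained by attaching 2-handles along the $A_i$. The coefficients are twisted by the cocores $K_i$. After exchanging the two coordinates on some of the factors $\pp^1$, if necessary, we have $\widehat S\cdot K_i=1$ for all $i$.

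For a generator of this module, the number $\la c_1,\widehat S\ra$ determines, and is determined by, the number of occupied arcs on $S\times\{0\}$. To see this, replace the bordered boundary by the elementary dividing set of the generator. Then $\widehat S$ is parallel to a boundary component, on which $c_1$ evaluates to $\pm(\chi(R_+)-\chi(R_-))$, and each additional occupied arc changes this quantity by two. Since $\la c_1,\widehat S\ra$ is computed from a periodic domain in the diagram for $\widehat N$, its value does not change when other pieces are glued to $\widehat N$.

From now on, we keep only the summand in which the number of occupied arcs corresponds to
\[
\la c_1,\widehat S\ra=2g-2.
\]
Call the resulting perfect complex on $Z$ simply $\cD$. Let $\cD(\phi)$ be the complex obtained by stacking the mapping cylinder of $\phi$ on top of $N$.

Gluing mapping cylinders to the two ends defines functors $\cE\mapsto f\cE f'$ that preserve $\prec_n$. For $f\in\Mod(S)$, the diffeomorphism $f\times\id$ of $N$ fixes the annuli and the sutures, so a mapping cylinder can be slid from one end of $N$ to the other. Thus
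\begin{equation}\label{slide}
f\,\cD(\phi)\,f'\cong\cD(f\phi f').
\end{equation}

To close up, let $W$ be another copy of $S\times[0,1]$, bordered only along $S\times\{0,1\}$. Drill $r-1$ tunnels in $W$, joining the suture through $p_1$ to the sutures through $p_2,\dots,p_r$, and reroute these sutures along the tunnels. Let $\cF(\phi)$ be the derived tensor product over $\cA$ of $\cD(\phi)$ with the module of $W$. This is a perfect complex of sheaves on $Z$.

\begin{lem}\label{close}
For a suitable parametrization of the annuli $A_i$, which does not depend on $\phi$:
\begin{enumerate}
\item the map $s^2:H^*(Z,\cF(\phi)(-H))\to H^*(Z,\cF(\phi)(H))$ factors through $\HFhat(Y)$;
\item $\cO_Z\oplus\cO_Z[1]\prec_n\cF(\id)$ for some $n$.
\end{enumerate}
\end{lem}

\begin{proof}
The closed-up manifold is the mapping torus of $\phi$ with tunnels drilled. Adding to $A_i$ a band along the suture through $q_i$ gives a bordered punctured torus, on which $\lambda$ is the slope of the page. The module defining $\cF(\phi)$ is therefore a summand of the restriction to $\cK^{\otimes r}$ of a module over $\cT^{\otimes r}$. The tunnels ensure that any Dehn filling of these tori yields a closed manifold minus a single ball. Parametrize the annuli so that filling every torus with $T_0$ gives $Y$.

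We have $R\pi_*\cO_Z=\cO$ \cite{da}, so cohomology can be computed on either $Z$ or $(\pp^1)^r$. Put $L_0=\bigotimes_iL_{\{i\}}$. Lemma \ref{fillings}(1), applied at every torus, gives maps
\[
H^*(Z,\cF(\phi)\otimes L_0^{-1})\to\HFhat(Y)\to H^*(Z,\cF(\phi)\otimes L_0)
\]
with composition $\prod_ix_{\{i\}}y_{\{i\}}$. Precomposing with $s/\prod_ix_{\{i\}}$ and postcomposing with $s/\prod_iy_{\{i\}}$ proves (1).

Over $\gm^r$, the complex $\cF(\id)$ is the twisted complex $\widehat{\mathit{CF}}$ of $\widehat S\times S^1$, in the spin$^c$ structures with $\la c_1,\widehat S\ra=2g-2$. The cores of the fillings are all homologous. Hence this complex is obtained by extension of scalars from a finite free complex over the principal ideal domain $\ff[V_{[r]}^{\pm1}]$.

Its homology over the fraction field is nonzero. For $g=1$ this is proved in \cite{ap}. For $g\geq2$, the untwisted group $\mathit{HF}^+$ in these spin$^c$ structures has dimension one \cite{os2}, and its Euler characteristic is unchanged by twisting. So the twisted $\mathit{HF}^+$ is nonzero, and therefore so is the twisted $\HFhat$.

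On the other hand, $\HFhat$ has Euler characteristic zero in every spin$^c$ structure, since $b_1>0$. The complex therefore has a rank one free summand with zero differential in each parity. Now (2) follows from Lemma \ref{approx}(1).
\end{proof}

\subsection{Powers of Dehn twists}
The following uniform statement is the center of the argument.

\begin{lem}\label{twist}
There are a constant $C_1$ and signs $\epsilon_I$, depending only on $S$, such that the following hold for every essential curve $\gamma\subset S$ and every $k\in\zz$.
\begin{enumerate}
\item If $\gamma$ is planar of type $I$, then $\cD\otimes L_I^{\epsilon_Ik}\prec_{C_1}\cD(D_\gamma^k)$.
\item If $\gamma$ is not planar, then $\cD\prec_{C_1}\cD(D_\gamma^k)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{slide} we have $f\cD f^{-1}\cong\cD$ and $f\cD(D_\gamma^k)f^{-1}\cong\cD(D_{f(\gamma)}^k)$. So a relation of either kind for $\gamma$ gives the same relation for $f(\gamma)$. There are finitely many orbits of curves under $\Mod(S)$, and the planar curves of a given type form one orbit. It is therefore enough to fix $\gamma$ and find a constant that does not depend on $k$.

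Stack a copy of $S\times[0,1]$ on top of $N$, and remove from it a neighborhood of $\gamma\times\{\frac12\}$. Join the new boundary torus to a suture by a tunnel. Parametrize this torus so that $\lambda$ is the page framing of $\gamma$ and $T_0$ is the trivial filling. There is then a sign $\epsilon$ such that filling with $T_k$ yields $\cD(D_\gamma^{\epsilon k})$ for all $k$.

Applying $\cS$ at the new torus as well gives a perfect complex $\cM$ on $Z\times\pp^1$, which does not depend on $k$. Its restriction to $U\times\gm$ is the twisted module of the manifold $\widehat N_\gamma$ obtained from $\widehat N$ by page-framed surgery on $\gamma$. The last coordinate $V$ records intersections with the core $K_\gamma$ of this surgery.

\smallskip
(1) Suppose that $\gamma$ is planar of type $I$. Then $\gamma$ bounds a disk in $\widehat N$ inducing the page framing, so $\widehat N_\gamma=\widehat N\#(S^1\times S^2)$. The nonseparating sphere meets $K_\gamma$ once, meets each $K_i$ with $i\in I$ once and with a common sign, and misses the other $K_i$. The knot $K_\gamma$ lies in the new summand. By (S), the restriction $\cM|_{U\times\gm}$ is the cone of $1+V^{\pm1}V_I$ acting on the pullback of $\cD$.

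Let $\Gamma\subset Z\times\pp^1$ be the graph of $V_I^{\mp1}$, and let $\cG$ be the pullback of $\cD$ tensored with $\cO_\Gamma$. We have shown that $\cG$ and $\cM$ are isomorphic, up to shift, on the complement of the divisor of $sxy$. Lemma \ref{approx}(1), applied to this section, gives an integer $n$ with $\cG\prec_n\cM$.

Let $p:Z\times\pp^1\to Z$ be the projection. On $\Gamma\cong Z$, the bundle $\cO(1)$ restricts to $L_I$ and the section $xy$ restricts to $x_Iy_I$. Twist the two morphisms that define $\cG\prec_n\cM$, push them forward, and insert Lemma \ref{fillings}(1). This gives morphisms
\begin{multline*}
\cD\otimes L_I^{k-2n-1}(-nH)\to Rp_*\cM(k-1)\to\cD(D_\gamma^{\epsilon k})\\
\to Rp_*\cM(k+1)\to\cD\otimes L_I^{k+2n+1}(nH)
\end{multline*}
whose composition is $s^{2n}(x_Iy_I)^{2n+1}$. Precomposing with $(s/x_I)^{2n+1}$ and postcomposing with $(s/y_I)^{2n+1}$ turns the composition into $s^{6n+2}$. Hence
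\[
\cD\otimes L_I^k\prec_{3n+1}\cD(D_\gamma^{\epsilon k})
\]
for all $k\in\zz$. We set $\epsilon_I=\epsilon$.

\smallskip
(2) Suppose that $\gamma$ is not planar. We claim that $\cM|_{U\times\gm}=0$. In $\widehat N_\gamma$, compress $\widehat S$ along the meridian disk of the surgery.

If $g\geq2$, the result is either a surface of genus $g-1$, or two surfaces of positive genus whose genera add up to $g$. By (A), the twisted module is acyclic unless $|\la c_1,\widehat S\ra|\leq2g-4$. Our summand has $\la c_1,\widehat S\ra=2g-2$, so it is acyclic.

If $g=1$, the result is a nonseparating sphere homologous to $\widehat S$. By (S), the module is the cone of $1+V_{[r]}$, which is invertible on $U$. This proves the claim.

By Lemma \ref{approx}(2), some power $s^n$ is zero on $\cM'=\cM|_{Z\times\gm}$. The same power is then zero on
\[
\cQ_k=p_*\big(\cM'\otimes^{\mathbf L}_\Lambda\Lambda/(V^k-1)\big)
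\]
for every $k\geq1$. Lemma \ref{fillings}(2) gives an exact triangle $\cD\to\cD(D_\gamma^{\epsilon k})\to\cQ_k$. By Lemma \ref{approx}(3),
\[
\cD\prec_n\cD(D_\gamma^{\epsilon k})\qquad\text{and}\qquad\cD(D_\gamma^{\epsilon k})\prec_n\cD.
\]
Multiplying the second relation by $D_\gamma^{-\epsilon k}$ gives $\cD\prec_n\cD(D_\gamma^{-\epsilon k})$. This covers exponents of both signs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
Let $L=\bigotimes_IL_I^{\epsilon_Ik_I}$. Multiplying the relations of Lemma \ref{twist} on the right by any $\psi\in\Mod(S)$ and using \eqref{slide}, we obtain
\[
\cD(\psi)\otimes L_I^{\epsilon_Ik}\prec_{C_1}\cD(D_\gamma^k\psi)
\]
if $\gamma$ is planar of type $I$, and $\cD(\psi)\prec_{C_1}\cD(D_\gamma^k\psi)$ otherwise. Applying this to each of the $\ell+r$ factors in \eqref{factor} gives
\[
\cD\otimes L\prec_{C_1(\ell+r)}\cD(\phi).
\]
Tensoring with the module of $W$ and using Lemma \ref{close}(2) gives
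\[
L\oplus L[1]\prec_m\cF(\phi),
\]
where $m$ is $C_1(\ell+r)$ plus a constant depending only on $S$.

Set $n=m+1$. By Lemma \ref{close}(1), multiplication by $s^{2n}$ from the cohomology of $(L\oplus L[1])(-nH)$ to that of $(L\oplus L[1])(nH)$ factors through $\HFhat(Y)$ by homogeneous maps. This multiplication has rank $R_n(L)$ in each parity. Both graded parts of $\HFhat(Y)$ therefore have dimension at least $R_n(L)$.
\end{proof}

\section{The proof of Proposition \ref{toric}}\label{toricpf}

When all the $k_I$ are positive, $\bigotimes L_I^{k_I}$ has one section for each lattice point of the zonotope $\sum k_I[0,e_I]$. With mixed signs the cohomology lies in several degrees, and the total Euler characteristic may vanish. We will instead find a large ball of weights, each of which has nonzero Euler characteristic.

Let $E$ be a finite spanning set of nonzero, pairwise non-parallel vectors in a Euclidean space of dimension $r\geq1$. The hyperplanes $v^\perp$, for $v\in E$, cut out a complete fan of pointed cones. We represent its rays by unit vectors $\rho$. Given real numbers $(k_v)_{v\in E}$, put
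\[
h(u)=\sum_{v\in E}k_v\max(0,\la v,u\ra),\qquad
\chi(w)=\sum_{\sigma}(-1)^{r-\dim\sigma},
\]
where the second sum runs over the cones $\sigma$ on which $\la w,\cdot\ra\leq h$. Since $h$ is linear on each cone, $\chi$ is locally constant away from the \emph{walls}
\[
\Pi_\rho=\{w:\la w,\rho\ra=h(\rho)\}.
\]

\begin{lem}\label{ball}
There is $\eta_0>0$, depending only on $E$, with the following property. If the vectors $v$ with $|k_v|\geq t>0$ span, then there is an open ball of radius $\eta_0t$ that meets no wall and on which $\chi\neq0$.
\end{lem}

\begin{proof}
We use induction on $r$. If $r=1$, then $E=\{v\}$, and $\chi=\pm1$ on the open segment from $0$ to $k_vv$. Now let $r\geq2$. All constants below depend only on $E$.

\smallskip
\emph{Choosing a wall.} The only wall parallel to $\Pi_\rho$ is $\Pi_{-\rho}$, and the distance between the two is
\[
d(\rho)=|h(\rho)+h(-\rho)|=\Big|\sum_{v\in E}k_v\,|\la v,\rho\ra|\Big|.
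\]
Let $E'\subset E$ be any spanning subset. Suppose that a function $\sum_{v\in E'}c_v|\la v,\cdot\ra|$ vanishes on every ray of the fan of $E'$. Then it vanishes identically. Since the hyperplanes $v^\perp$ are distinct, every $c_v$ is zero. It follows that there is $a>0$ such that, for every spanning $E'$ and all coefficients $c_v$, some ray $\rho$ of the fan of $E'$ satisfies
\begin{equation}\label{norm}
\Big|\sum_{v\in E'}c_v\,|\la v,\rho\ra|\Big|\geq a\max_{v\in E'}|c_v|.
\end{equation}

Fix $\theta\in(0,1)$ with $\theta\sum_{v\in E}|v|\leq a/2$. One of the intervals $[\theta^{j+1}t,\theta^jt)$, for $0\leq j\leq|E|$, contains none of the numbers $|k_v|$. For this $j$, set $t'=\theta^jt$ and $E'=\{v:|k_v|\geq t'\}$. The set $E'$ spans, and $|k_v|<\theta t'$ for $v\notin E'$. By \eqref{norm}, there is a ray $\rho$ of the fan of $E'$ with
\[
d(\rho)\geq at'/2.
\]
This $\rho$ is also a ray of the fan of $E$, and $\rho^\perp$ is spanned by vectors in $E'$.

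\smallskip
\emph{Crossing the wall.} Let $h_\rho$ and $\chi_\rho$ be the functions on $\rho^\perp$ defined by the set $E\cap\rho^\perp$, with the same coefficients $k_v$. Set
\[
b=\sum_{\la v,\rho\ra>0}k_vv,
\]
so that $\Pi_\rho=b+\rho^\perp$. Orthogonal projection $u\mapsto\bar u$ gives a codimension-preserving bijection from the cones containing $\rho$ to the cones of the fan of $E\cap\rho^\perp$. On every cone containing $\rho$ we have $h(u)=\la b,u\ra+h_\rho(\bar u)$.

Suppose that $w_0\in\Pi_\rho$ lies on no other wall. When $w$ crosses $\Pi_\rho$ at $w_0$, only the cones containing $\rho$ can enter or leave the sum defining $\chi$. Such a cone contributes nothing on one side. On the other side, it contributes exactly when $\la w_0-b,\cdot\ra\leq h_\rho$ on its projection. Therefore $\chi$ jumps by $\pm\chi_\rho(w_0-b)$.

By induction, $\chi_\rho(w_0-b)\neq0$ for all $w_0$ in some ball of radius $\eta_1t'$ in $\Pi_\rho$. The walls other than $\Pi_{\pm\rho}$ are bounded in number, and they meet $\Pi_\rho$ at angles that are bounded below. Comparing volumes, we can choose $w_0$ in this ball at distance at least $\eta_2t'$ from all of them. The distance from $w_0$ to $\Pi_{-\rho}$ is at least $at'/2$.

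Thus the ball about $w_0$ of radius $\min(\eta_2,a/2)\,t'$ meets only the wall $\Pi_\rho$, and $\chi$ takes different values on its two halves. One of these values is nonzero. That half contains a ball of half the radius. Since $t'\geq\theta^{|E|}t$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{toric}]
Take $E=\{e_I\}$, and let $L=\bigotimes L_I^{k_I}$. Trivializing $L$ over the torus by $\prod y_I^{k_I}$ decomposes its cohomology into weight spaces $H^*(Z,L)_w$, for $w\in\zz^r$.

We recall their standard description \cite{da}, using outward normals. The monomial $V^w$ is a regular section of $L$ over the affine chart of a cone $\sigma$ exactly when $\la w,\cdot\ra\leq h$ on $\sigma$. The weight $w$ part of the \v Cech complex is therefore determined by the set of cones with this property, and its Euler characteristic is $\chi(w)$. Multiplication by a monomial section includes one such complex in another. It is an isomorphism when the two sets of cones agree.

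Let $\Omega$ be the set of lattice points in the ball that is concentric with the ball of Lemma \ref{ball} and has half its radius. The hypothesis $1\leq n\leq\eta t$ forces $t\geq1/\eta$. So if $\eta$ is small enough, then $|\Omega|\geq\eta t^r$. Every $w\in\Omega$ satisfies $\chi(w)\neq0$ and
\[
|\la w,\rho\ra-h(\rho)|\geq\eta_0t/2\quad\text{for all rays }\rho.
\]

The bundles $L(\pm nH)$ have the same form as $L$, with each $k_I$ changed by at most $3n$. The monomial
\[
m=x_{[r]}^{2n}\prod_I(x_Iy_I)^{2n}
\]
has a weight $w_m$ of length $O(n)$. If $\eta$ is small enough, then for each $w\in\Omega$ the pairs $(L(-nH),w)$ and $(L(nH),w+w_m)$ determine the same set of cones as $(L,w)$. Hence $H^*(Z,L(-nH))_w$ is nonzero, and multiplication by $m$ is injective on it.

Finally, $m$ is the unique monomial of $s^{2n}$ whose weight has the largest coordinate sum. Take a nonzero element $\xi$ of $\bigoplus_{w\in\Omega}H^*(Z,L(-nH))_w$, and let $\xi'$ be its part of largest coordinate sum. The corresponding part of $s^{2n}\xi$ is $m\xi'$, which is nonzero. So $s^{2n}$ is injective on this direct sum, and $R_n(L)\geq|\Omega|$.
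\end{proof}

\section{Applications}\label{app}

\subsection{Hyperbolic volume and branched covers}

\begin{proof}[Proof of Corollary \ref{volume}]
The group $\Mod(S)$ acts on the pants graph of $S$, which is connected and has finitely many orbits of edges. In the stabilizer of a pants decomposition, the multitwists about its curves and $\partial S$ form a subgroup of finite index. So $\ell$ is bounded on each vertex stabilizer.

Choose a finite connected subgraph $X$ that contains an edge from every orbit. The set
\[
\Theta=\{f\in\Mod(S):fX\cap X\neq\emptyset\}
\]
is a finite union of cosets of vertex stabilizers, so $\ell$ is bounded on $\Theta$. If $\phi$ moves some vertex a distance $d$, then a conjugate of $\phi$ is a product of at most $d+1$ elements of $\Theta$.

By a theorem of Brock \cite{br}, the least such $d$ is bounded above by a linear function of the volume of the mapping torus of $\phi$, with constants depending only on $S$. This mapping torus is the binding complement. Volumes of hyperbolic 3-manifolds are bounded away from zero, so $\ell(\phi)+1$ is at most a constant multiple of $\vol(Y\setminus\partial S)$. Now apply Theorem \ref{lspace}.
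\end{proof}

\begin{proof}[Proof of Corollary \ref{cyclic}]
Capping off commutes with taking powers, so replacing $\phi$ by $\phi^n$ replaces $t$ by $nt$. Also $\ell(\phi^n)+1\leq n(\ell(\phi)+1)$. Hence Theorem \ref{main} applies to $\phi^n$.
\end{proof}

\subsection{Lower bounds from abstract open books}

\begin{ex}
Let $A$ and $A'$ be any two multicurves in $S$, and let $\phi$ be the product of a multitwist about $A$, a multitwist about $A'$, and boundary twists. This class of monodromies includes many pseudo-Anosov maps. Here $\ell(\phi)\leq2(3g-3+r)$. So there is one threshold, depending only on $S$, above which $\delta(Y)\geq\min_i|\tau_{B_i}(S,\phi)|^r/C$ for all of them.
\end{ex}

\begin{ex}\label{planar}
Let $r=2$, let $\gamma$ be planar of type $\{1,2\}$, and fix any $\psi\in\Mod(S)$. Consider
\[
\phi=D_{B_1}^{n_1}D_{B_2}^{n_2}D_\gamma^{-k}\psi.
\]
Then $\ell(\phi)\leq\ell(\psi)+1$, and $\tau_{B_i}(S,\phi)$ differs from $n_i$ by a bounded amount. Once $|n_1|$ and $|n_2|$ exceed a constant depending only on $S$ and $\psi$, the manifold $Y$ is not an L-space for any value of $k$.

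After capping off $B_1$, the remaining coefficient differs from $n_2-k$ by a bounded amount. For $k\gg n_2$, the capped-off contact structure is overtwisted, so the contact class of $(S,\phi)$ vanishes by \cite{ba}. For $n_1=n_2=k$, the coefficients stay bounded after capping off either component. Theorem \ref{main} applies in both ranges.
\end{ex}

\begin{ex}\label{sharp}
We check that three features of Theorem \ref{main} cannot be improved.

First, $T_n$ has at most $2|n|+1$ generators. So adding $n$ twists about every boundary component of a fixed open book gives a manifold with $\dim\HFhat=O(|n|^r)$. The exponent $r$ is therefore optimal.

Second, on a pair of pants the monodromy $(D_{B_1}D_{B_2}D_{B_3})^n$ has $\ell=0$ and all coefficients equal to $n$. It describes the branched double cover of an alternating pretzel link, which is an L-space. So the genus must be positive.

Third, one large coefficient is not enough. With $r=2$ and $\gamma$ as in Example \ref{planar}, let $\phi_k=D_{B_1}D_{B_2}^{-1}D_\gamma^k$. The part of $Y$ lying over the pair of pants bounded by $\gamma$, together with the binding, is a solid torus with meridian $\gamma$. So $Y\cong\widehat S\times S^1$ for every $k$. However, $\tau_{B_2}(S,\phi_k)=-1$, while the coefficient after capping off $B_1$ is $k-1$. In particular, the Floer homology of $Y$ alone does not bound the change in a coefficient under capping off. This answers the last question of \cite{re} in the negative.
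\end{ex}

\section{Further Directions and Questions}\label{further}

Twist length enters our argument because Lemma \ref{twist} is applied once for each factor of the monodromy, and the errors add. We have no example showing that they must.

\begin{que}
Does Theorem \ref{main} hold with $C(\ell(\phi)+1)$ replaced by a constant depending only on $S$, or only on $r$?
\end{que}

Our constants come from finite generation, through Lemma \ref{approx}. For a given surface they are determined by finitely many bordered modules, but we have not estimated them.

\begin{que}
How does the best constant in Lemma \ref{twist} depend on the genus of $S$?
\end{que}

Finally, the L-space conjecture predicts that the irreducible manifolds covered by Theorem \ref{main} carry co-oriented taut foliations. In Example \ref{planar} with $k\gg n_2$, the contact class can give no information, and we do not know a general construction of such foliations.

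\begin{que}
If $\min_i|\tau_{B_i}(S,\phi)|$ is large compared with $\ell(\phi)$, must $Y$ admit a co-oriented taut foliation?
\end{que}

\end{document}
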